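\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sH}{\mathsf H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hs}{\hat H^{\rm sep}}
\newcommand{\Hr}{H_{\rm rad}}
\newcommand{\Ta}{T_{\rm ang}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Bound states of the Dirac electron in zero-gravity Kerr--Newman spacetime for every charge, current and ring radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Dirac Hamiltonian of a point electron of mass $m$ is studied on the two-sheeted zero-gravity Kerr--Newman spacetime and on its generalization to an arbitrary ring current. For every nonzero charge, every current and every ring radius, each axisymmetric self-adjoint extension has infinitely many eigenvalues. They lie in $(-m,m)$ and accumulate at both ends. In the Kerr--Newman case the eigenvalues of the extension singled out by separation of variables are classified for all parameters. As the ring shrinks they converge to Sommerfeld's fine-structure levels and their negatives, for all $0<|eQ|\le1$. This proves a conjecture of Kiessling and Tahvildar-Zadeh. It is also shown that, contrary to an earlier claim, the Hamiltonian is not essentially self-adjoint.
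\end{abstract}

\section{Introduction}

Dirac's equation on the Kerr--Newman spacetime has been known to separate since the work of Chandrasekhar \cite{Ch} and Page \cite{Pa}. When Newton's constant is sent to zero, the horizons and closed timelike curves of that spacetime disappear. What remains is the z$G$KN spacetime \cite{TZ}: two flat sheets, branched over a ring of radius $a$ which carries a charge $Q$ and a current $I=Q/\pi a$. The same manifold also supports fields with any other value of $I$, for which the separation is lost.

Kiessling and Tahvildar-Zadeh \cite{KT} began the spectral study of an electron of mass $m$ and charge $-e$ on these backgrounds. With $\hbar=c=1$, they found an eigenvalue in $(-m,m)$ under the three hypotheses
\begin{equation}\label{old}
Q=I\pi a,\qquad 2ma<1,\qquad 0<|eQ|<\sqrt{2ma(1-2ma)}.
\end{equation}
The strongest later result known to us is due to Kiessling, Ling and Tahvildar-Zadeh \cite[Theorem 2.1]{KLT}. For
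\begin{equation}\label{older}
Q=I\pi a,\qquad ma<1-1/\sqrt2,\qquad 0<eQ<1/2,
\end{equation}
they obtained infinitely many eigenvalues and determined which winding numbers occur among the positive ones. Convergence to Sommerfeld's spectrum as $a\to0$ is stated as an expectation in \cite{KLT} and as an open conjecture in \cite{KLT2}. Problem 5b of \cite{KT} asks whether the point spectrum can disappear when $Q-I\pi a$ is large.

Here we replace all of \eqref{old} by the single condition $Q\ne0$, so the point spectrum never disappears. For z$G$KN we classify the eigenvalues for all $a>0$ and $Q\neq0$, and prove the conjecture on the whole range $0<|eQ|\le1$ in which all of Sommerfeld's levels are real. The rule of \cite{KLT} for the positive levels turns out to hold for every $a$ when $|eQ|\le0.9999$, which covers nuclear charges $Z\le137$. It fails for some $|eQ|<1$.

One correction is needed on the way. The Hamiltonian is stated in \cite{KT} to be essentially self-adjoint, but it has deficiency indices $(2,2)$ in each angular momentum sector. The bound states of \cite{KT,KLT} belong to one particular extension, which we identify, so their construction is unaffected. Similar failures of essential self-adjointness are known for cones \cite{Chou} and for magnetic flux loops \cite{PSS}.

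The Pr\"ufer formulation, the winding numbers and the use of barriers come from \cite{KT,KLT}. We exclude embedded eigenvalues by Kato's method of monotone functionals \cite{Ka}. A related singular limit, for an electron with anomalous magnetic moment, was treated by Kalf and Schmidt \cite{KS}.

Section 2 states the results. Sections 3 and 4 treat arbitrary currents, and Sections 5 to 8 treat z$G$KN. Section 9 records what remains open.

\section{Formulation of the main results}

\subsection{The Dirac Hamiltonian for arbitrary charge and current}

We take $\hbar=c=m=1$ and $a>0$, and put $\gamma=-eQ$, $\gamma'=-eI\pi a$. Thus z$G$KN is the case $\gamma'=\gamma$. Space is the flat double cover $\cN$ of the complement of the ring in $\R^3$. Its oblate spheroidal coordinates $(r,\theta,\varphi)$, $r\in\R$, are related to cylindrical ones by
\[
\varrho=\varpi\sin\theta,\qquad z=r\cos\theta,\qquad \varpi:=\sqrt{r^2+a^2}.
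\]
The ring is the zero set of $\rho:=r+ia\cos\theta$. In $2\times2$ blocks let
\[
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix},\quad
\alpha^j=\Gamma\Sigma_j,\quad \beta'=i\beta\Gamma .
\]
On bispinors proportional to $e^{i\kappa\varphi}$, $\kappa\in\Z+\frac12$, the Hamiltonian $\hat H$ of \cite{KT} acts as $\hat H_\kappa=\hat M^{-1}\fH_\kappa$, where
\begin{gather}
\fH_\kappa=-i\alpha^3\partial_r+\frac1\varpi\bigl(-i\alpha^1\partial_\theta+\kappa\csc\theta\,\alpha^2+r\beta+a\cos\theta\,\beta'\bigr)+\frac{a\kappa}{\varpi^2}+\hat MW,\label{fH}\\
\hat M=1+\frac{a\sin\theta}{\varpi}\alpha^2,\qquad
W=\frac r{|\rho|^2}\Bigl(\gamma-\gamma'\frac{a\sin\theta}\varpi\alpha^2\Bigr).\notag
\end{gather}
Its domain is $C_c^\infty(X;\C^4)$, with $X=(\R\times(0,\pi))\setminus\{(0,\frac\pi2)\}$. The Hilbert space $\sH$ has squared norm $\int\hat\Psi^\dagger\hat M\hat\Psi\,dr\,d\theta$. We write $L^2(X)$ for the space without the weight $\hat M$. It is strictly smaller than $\sH$, because $\hat M$ degenerates at the ring.

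An \emph{axisymmetric self-adjoint extension} of $\hat H$ is a direct sum over $\kappa$ of self-adjoint extensions of the $\hat H_\kappa$.

\subsection{The separated equations for z$G$KN}

If $\gamma'=\gamma$, then $\hat MW=\gamma r/\varpi^2$, and separation of variables leads to
\begin{align*}
\Ta&=i\sigma_2\partial_\theta+(\kappa\csc\theta-aE\sin\theta)\sigma_1+a\cos\theta\,\sigma_3,\\
\Hr(\lambda)&=-i\sigma_2\partial_r+\frac r\varpi\sigma_3+\frac\lambda\varpi\sigma_1+V,\qquad V:=\frac{\gamma r+a\kappa}{\varpi^2},
\end{align*}
in $L^2((0,\pi),d\theta)^2$ and $L^2(\R)^2$ respectively. For $a=0$ the operator $\Ta$ is essentially self-adjoint on $C_c^\infty$, has compact resolvent, and its eigenvalues are the integers $k$ with $|k|>|\kappa|$ \cite{BSW,WY}. The terms containing $a$ are bounded, and the eigenvalues are simple for all parameters. So they form continuous branches $\lambda_{\kappa,k}(E)$, and the norms of the perturbations give
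\begin{equation}\label{lip}
|\lambda_{\kappa,k}(E)-k|\le a,\qquad |\lambda_{\kappa,k}(E)-\lambda_{\kappa,k}(E')|\le a|E-E'|\qquad(|E|,|E'|\le1).
\end{equation}
A real solution of $\Hr(\lambda)f=Ef$, written as $f=R(\cos\frac\Omega2,\sin\frac\Omega2)$, satisfies
\begin{equation}\label{pr}
\Omega'=2\frac r\varpi\cos\Omega+2\frac\lambda\varpi\sin\Omega+2V-2E.
\end{equation}
For $|E|<1$, a \emph{connector with winding number} $N\in\Z$ is a solution of \eqref{pr} with
\[
\Omega(-\infty)=-\pi+\arccos E,\qquad\Omega(+\infty)=-\arccos E-2\pi N.
\]

\subsection{Statement of the Main Theorems}

\subsubsection{Self-adjoint extensions}

\begin{thm}\label{T1}
For all $a>0$, $\gamma,\gamma'\in\R$ and $\kappa\in\Z+\frac12$, the operator $\hat H_\kappa$ has deficiency indices $(2,2)$. Each of its self-adjoint extensions has essential spectrum $\R\setminus(-1,1)$.
\end{thm}

\begin{rem}
For $\gamma'=\gamma$, the operator $\fH_\kappa$ is essentially self-adjoint in $L^2(X)$, as stated in \cite[Section 4]{KT}. The step there that fails is the transfer of this property to $\hat H$. The norms of $\sH$ and $L^2(X)$ are not equivalent.
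\end{rem}

\subsubsection{The point spectrum for arbitrary charge, current and radius}

\begin{thm}\label{T2}
Let $\gamma\neq0$, and let $a>0$ and $\gamma'\in\R$ be arbitrary. The point spectrum of every axisymmetric self-adjoint extension of $\hat H$ is infinite and is contained in the open interval $(-1,1)$. In each sector $\kappa$ the eigenvalues have finite multiplicity and accumulate at $1$, at $-1$, and nowhere else.
\end{thm}

The hypothesis $\gamma\ne0$ cannot be omitted; see Remark \ref{free}.

\subsubsection{Classification of the z$G$KN eigenvalues}

In the next three theorems $\gamma'=\gamma$. Let $\Hs_\kappa$ be the restriction of the adjoint $\hat H_\kappa^*$ to those bispinors in its domain which lie in $L^2(X)$, and let $\Hs=\bigoplus_\kappa\Hs_\kappa$.

\begin{thm}\label{T3}
Let $a>0$ and $\gamma\ne0$. Then $\Hs$ is self-adjoint. For each $\kappa\in\Z+\frac12$, each integer $k$ with $|k|>|\kappa|$, and each $N\in\Z$, there is exactly one $E=E_{\kappa,k,N}\in(-1,1)$ for which \eqref{pr}, with $\lambda=\lambda_{\kappa,k}(E)$, has a connector with winding number $N$.

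These numbers list the eigenvalues of $\Hs$ with multiplicity. Only finitely many lie in any compact subset of $(-1,1)$, and there is no other spectrum in $(-1,1)$. They increase strictly with $N$, tend to $\pm1$ as $N\to\pm\infty$, are continuous in $(a,\gamma)$ and even in $\gamma$, and satisfy $E_{-\kappa,-k,-N}=-E_{\kappa,k,N}$.
\end{thm}

\subsubsection{The Sommerfeld limit}

Put $\epsilon_{k,N}=\sgn N$ for $N\ne0$, and $\epsilon_{k,0}=-\sgn k$.

\begin{thm}\label{T4}
Let $0<|\gamma|\le1$. For every $(\kappa,k,N)$,
\[
\lim_{a\to0}E_{\kappa,k,N}=\epsilon_{k,N}\,\frac{|N|+\nu}{\sqrt{(|N|+\nu)^2+\gamma^2}},\qquad\nu=\sqrt{k^2-\gamma^2}.
\]
\end{thm}

\subsubsection{The signs of the eigenvalues}

\begin{thm}\label{T5}
Let $0<|\gamma|\le1$ and $a>0$. Then $\sgn E_{\kappa,k,N}=\epsilon_{k,N}$, except possibly for the pair $E_{-1/2,-1,0}=-E_{1/2,1,0}$. This pair also obeys the rule if $|\gamma|\le0.9999$ or $a\ge10^{-4}$. For each sufficiently small $a$, however, $E_{-1/2,-1,0}<0$ for all $|\gamma|$ in a neighborhood of $1$.
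\end{thm}

In the notation of \cite{KLT,KLT2}, $N=N_\Omega$, and $k<0$ corresponds to $N_\Theta\geq0$. So Theorems \ref{T3} and \ref{T5}, restricted to \eqref{older}, contain the main theorem of \cite{KLT}.

\section{Proof of Theorem \ref{T1} (Self-adjoint extensions)}

\subsection{Passage to a Cartesian frame}

In $L^2(\cN;\C^4)$ consider
\[
D=D^0+U+\alpha\cdot\mathbf A,\quad D^0=-i\alpha\cdot\nabla+\beta,\quad U=\frac{\gamma r}{|\rho|^2},\quad \mathbf A=-\frac{\gamma'ar}{\varpi^2|\rho|^2}(-x_2,x_1,0).
\]
Let $D_\kappa$ and $D^0_\kappa$ be these operators in the sector $-i\partial_\varphi+\frac12\Sigma_3=\kappa$, defined on smooth bispinors with compact support in $\cN$ minus the axis.

\begin{lem}
$\hat H_\kappa$ is unitarily equivalent to $D_\kappa$.
\end{lem}

\begin{proof}
The substitution $\Psi=(2\pi\varrho)^{-1/2}e^{i(\kappa-\Sigma_3/2)\varphi}\psi$ turns $D_\kappa$ into
\begin{equation}\label{cyl}
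-i\alpha^3(\partial_z+i\Sigma_2\partial_\varrho)+\frac\kappa\varrho\alpha^2+\beta+W\qquad\text{in }L^2(X,d\varrho\,dz).
\end{equation}
Put $r=a\sinh s$ and $\eta=s+i(\theta-\frac\pi2)$, so that $z+i\varrho=ia\cosh\eta$. Define real $\phi,\chi,b$ locally by
\[
ia\sinh\eta=|\rho|e^{i\phi},\qquad\rho=|\rho|e^{i\chi},\qquad\varpi\hat M=|\rho|e^{b\alpha^2}.
\]
Then $e^{b+i\chi}=\coth\frac\eta2$, and
\begin{equation}\label{conf}
d\varrho\,dz=|\rho|^2ds\,d\theta,\qquad\partial_z+i\Sigma_2\partial_\varrho=|\rho|^{-1}e^{i\phi\Sigma_2}(\partial_s+i\Sigma_2\partial_\theta).
\end{equation}
Set $T=|\rho|^{-1/2}\exp\frac12(b\alpha^2+i\chi\Gamma-i\phi\Sigma_2)$. The three matrices in the exponent commute. Where $\Sigma_2=1$, the matrix $T$ equals $(2ia)^{-1/2}/\sinh\frac\eta2$ for $\alpha^2=1$ and $(2ia)^{-1/2}/\cosh\frac\eta2$ for $\alpha^2=-1$. Where $\Sigma_2=-1$ it equals the complex conjugates. Thus $T$ is single-valued on $X$ and commutes with $\partial_s+i\Sigma_2\partial_\theta$. The anticommutation rules now give
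\begin{gather*}
|\rho|^2T^*T=\varpi\hat M,\qquad|\rho|^2T^*\beta T=r\beta+a\cos\theta\,\beta',\\
|\rho|^2T^*\alpha^3(\partial_z+i\Sigma_2\partial_\varrho)T=\alpha^3\partial_s+\alpha^1\partial_\theta.
\end{gather*}
Since $dr=\varpi\,ds$, the first identity says that $\hat\Psi\mapsto T\hat\Psi$ is unitary from $\sH$ onto $L^2(X,d\varrho\,dz)$. As $T$ commutes with $\alpha^2$, the three together give $|\rho|^2T^*D_\kappa T=\varpi\fH_\kappa$, that is, $T^{-1}D_\kappa T=\hat H_\kappa$.
\end{proof}

\subsection{The deficiency indices and the essential spectrum}

For test bispinors,
\begin{equation}\label{H1}
\|D^0\Psi\|^2=\|\nabla\Psi\|^2+\|\Psi\|^2.
\end{equation}
The axis and the ring have codimension two, hence zero $H^1$ capacity. So the closure of $D^0_\kappa$ has as its domain the space $\mathcal D$ of all $H^1(\cN)$ bispinors in the sector.

Let $\psi$ belong to the domain of $(D^0_\kappa)^*$. By ellipticity it is $H^1$ outside any neighborhood of the ring. Near the ring $|\rho|\asymp|\eta|$. By \eqref{cyl} and \eqref{conf}, a component $f$ of $\psi$ with $\Sigma_2=1$ satisfies
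\[
\eta f\in L^2(ds\,d\theta),\qquad\partial_{\bar\eta}f\in L^2(ds\,d\theta)
\]
in a punctured disc. Subtracting an $H^1$ solution $u$ of $\partial_{\bar\eta}u=\partial_{\bar\eta}f$ on the full disc leaves a holomorphic function, which has at most a simple pole by the first condition. So $f=c/\eta$ modulo $H^1$. For $\Sigma_2=-1$ the same holds with $\bar\eta$. The Dirichlet integral is conformally invariant, so $\psi\in\mathcal D$ exactly when all four constants $c$ vanish. Every choice of the constants occurs, as one sees by cutting off the poles.

The deficiency indices of $D_\kappa^0$ therefore sum to $4$. By \eqref{H1} they are equal, and $D^0-\zeta$, as a map from $\mathcal D$ to the $L^2$ bispinors of the sector, is Fredholm of index $-2$ for $\zeta\in(\C\setminus\R)\cup(-1,1)$.

The potential $U+\alpha\cdot\mathbf A$ is $O(1/|\rho|)$, so it is $L^3$ near the ring and tends to zero at infinity. Removing $\{z=0\}$ from $\cN$ leaves four Euclidean half-spaces. The Sobolev and Rellich theorems on these show that the potential is compact from $H^1$ to $L^2$. Hence the closure of $D_\kappa$ also has domain $\mathcal D$, and $D-\zeta$ has index $-2$ for the same $\zeta$. This gives the deficiency indices.

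A self-adjoint extension enlarges the domain by two dimensions, so it has no essential spectrum in $(-1,1)$. For $|E|>1$, a free spherical wave of energy $E$ in the sector, cut off smoothly to the shells $L<|x|<2L$ of one sheet, gives a Weyl sequence as $L\to\infty$. \qed

\begin{rem}\label{free}
If $\gamma=\gamma'=0$, then \eqref{H1} holds on a subspace of codimension two in the domain of any self-adjoint extension of $D_\kappa$. Such an extension has at most two eigenvalues in $(-1,1)$.
\end{rem}

\section{Proof of Theorem \ref{T2} (Point spectrum for all parameters)}

We work with a self-adjoint extension of $D_\kappa$. At infinity $U=\gamma\sgn(r)/|x|+O(|x|^{-3})$, while $\nabla U$, $\mathbf A$ and $\nabla\mathbf A$ are $O(|x|^{-2})$.

\subsection{Infinitely many eigenvalues at each end of the gap}

Fix a sign $\pm$. Choose a smooth bispinor $\Phi\ne0$ in the sector, with support in $1<|x|<2$ and $\beta\Phi=\pm\Phi$. For large $L$ place $\Phi_L=L^{-3/2}\Phi(x/L)$ on the sheet where $\pm U<0$, and let $\Psi_L=\Phi_L\mp\frac i2\alpha\cdot\nabla\Phi_L$. Then $\Psi_L\in\mathcal D$ and $(D^0\mp1)\Psi_L=\mp\frac12\Delta\Phi_L$. Consequently
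\[
\|(D\mp\tfrac12)\Psi_L\|\le\Bigl(\frac12-\frac{|\gamma|}{2L}+\frac C{L^2}\Bigr)\|\Psi_L\|<\frac12\|\Psi_L\|
\]
for large $L$. For $L=2^j$ the supports are disjoint, so the strict inequality holds on an infinite-dimensional space. The spectral projections of $(0,1)$ and $(-1,0)$ thus have infinite rank. By Theorem \ref{T1}, eigenvalues accumulate at $\pm1$.

\subsection{No eigenvalues outside the open gap}

\begin{lem}\label{rellich}
Let $c_0\ge0$ and $c_1>0$. Let $\Psi$ be smooth and $H^1$ outside a ball in $\R^3$, with
$|\Delta\Psi+(c_0+c_1/|x|)\Psi|\le C|x|^{-2}|\Psi|$. Then $\Psi=0$ for large $|x|$.
\end{lem}

\begin{proof}
Put $w(t)=e^{t/2}\Psi(e^t\,\cdot)\in L^2(\mathbb S^2)$, $\Lambda=\frac14-\Delta_{\mathbb S^2}$ and $q=c_0e^{2t}+c_1e^t$. Then
\[
w''=(\Lambda-q)w+f,\qquad\|f\|\le C\|w\|,\qquad\int^\infty(\|w'\|^2+e^{2t}\|w\|^2)\,dt<\infty.
\]
Suppose that $w(t_1)\ne0$ at a point where $q'(t_1)\ge C^2$. For $j\ge1$ define
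\begin{gather*}
P=\re\langle w,w'\rangle,\qquad G_0=\|w'\|^2+\langle(q+2j^2-\Lambda)w,w\rangle,\\
G_1=e^{2jt}(G_0+2jP),\qquad G_2=G_0+\tfrac12P.
\end{gather*}
Fix $j$ so large that $G_1(t_1)>0$. For $t\ge t_1$,
\[
e^{-2jt}G_1'=4j\|w'+jw\|^2+q'\|w\|^2+2\re\langle f,w'+jw\rangle\ge0,
\]
so $G_1$ stays positive. Moreover
\[
G_2'=\tfrac12\|w'\|^2+(q'-\tfrac12q)\|w\|^2+\tfrac12\langle\Lambda w,w\rangle+\re\langle f,2w'+\tfrac12w\rangle+4j^2P
\]
is nonnegative for large $t$, since $q'-\frac12q\to\infty$. Because $\|w\|^2$ is integrable, $P\le0$ at arbitrarily large $t$, and there $G_2\ge e^{-2jt}G_1>0$. So $G_2$ is eventually bounded below by a positive constant. This is impossible, since $G_2\le C'(\|w'\|^2+e^{2t}\|w\|^2)$.
\end{proof}

Now let $\Psi$ be an $L^2$ solution of $D\Psi=E\Psi$ in the sector, with $|E|\ge1$. Applying $D+E-2U$ to $(D-E)\Psi=0$ gives
\[
\bigl[(-i\nabla+\mathbf A)^2+\Sigma\cdot\operatorname{curl}\mathbf A-i\alpha\cdot\nabla U+1-(E-U)^2\bigr]\Psi=0.
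\]
The only first-order term is $\mathbf A\cdot\nabla\Psi=O(|x|^{-3})\partial_\varphi\Psi$, and $\partial_\varphi\Psi=i(\kappa-\frac12\Sigma_3)\Psi$. On the sheet where $EU<0$, Lemma \ref{rellich} therefore applies with $c_0=E^2-1$ and $c_1=2|E\gamma|$. So $\Psi$ vanishes on an open set. The operator $D$ is elliptic with real-analytic coefficients on the connected manifold $\cN$, hence $\Psi=0$. \qed

\section{Separation of variables ($Q=I\pi a$)}

From here on $\gamma'=\gamma$. Both
\[
(\alpha^3,\beta,\alpha^1,\alpha^2,\beta')\quad\text{and}\quad(\sigma_2\otimes1,\ \sigma_3\otimes1,\ -\sigma_1\otimes\sigma_2,\ \sigma_1\otimes\sigma_1,\ \sigma_1\otimes\sigma_3)
\]
are quintuples of anticommuting Hermitian involutions with product $-1$. A constant unitary matrix therefore carries the first to the second, and \eqref{fH} becomes
$\fH_\kappa-E\hat M=(\Hr(0)-E)\otimes1+\varpi^{-1}\sigma_1\otimes\Ta$.

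Each $\Hr(\lambda)$ is a bounded perturbation of $-i\sigma_2\partial_r$, so it is essentially self-adjoint on $C_c^\infty(\R)^2$. The closure of $\fH_\kappa$ in $L^2(X)$ is defined on $f\otimes S$ whenever $f\in C_c^\infty(\R)^2$ and $S$ is an eigenfunction of $\Ta$. Indeed, $S$ can be approximated in graph norm by test functions, and the point $(0,\frac\pi2)$ has zero capacity. So the closure, again written $\fH_\kappa$, is self-adjoint, and for each real $E$
\begin{equation}\label{sum}
\fH_\kappa-E\hat M\ \cong\ \bigoplus_k\bigl(\Hr(\lambda_{\kappa,k}(E))-E\bigr).
\end{equation}

We estimate both separated operators with one inequality.

\begin{lem}\label{mult}
Let $\mathsf L$ be the closure of $-i\sigma_2\partial+p_3\sigma_3+p_1\sigma_1+p_0$ on the test functions of an interval, with real continuous coefficients. Let $\omega$ be real and smooth, and suppose that
\[
\Delta_\omega:=p_3\cos\omega+p_1\sin\omega-|p_0-\omega'/2|
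\]
is bounded below. Then $\int\Delta_\omega|f|^2\le\|f\|\,\|\mathsf Lf\|$ on the domain of $\mathsf L$.
\end{lem}

\begin{proof}
The substitution $f=e^{-i\omega\sigma_2/2}h$ turns $\mathsf L$ into
\begin{equation}\label{rot}
-i\sigma_2\partial+(p_3\cos\omega+p_1\sin\omega)\sigma_3+(p_1\cos\omega-p_3\sin\omega)\sigma_1+p_0-\omega'/2.
\end{equation}
Apply this to a test function $h$ and take the real part of the inner product with $\sigma_3h$. The first and third terms drop out, and the inequality follows. Fatou's lemma extends it to the closure.
\end{proof}

The operator $\lambda-\Ta$ has this form, with $p_3=-a\cos\theta$, $p_1=aE\sin\theta-\kappa\csc\theta$ and $p_0=\lambda$. Also, conjugating $\Ta$ by $\sigma_1$ shows that
\begin{equation}\label{angsym}
\lambda_{-\kappa,-k}(-E)=-\lambda_{\kappa,k}(E).
\end{equation}

\begin{lem}\label{gap}
Fix $a$, $\gamma$ and $E_0\in(0,1)$. There is $\delta>0$ such that, for all but finitely many pairs $(\kappa,k)$,
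\[
\|(\Hr(\lambda_{\kappa,k}(E))-E)f\|\ge\delta\|f\|\qquad\text{for all }|E|\le E_0\text{ and }f\in H^1(\R)^2.
\]
\end{lem}

\begin{proof}
Write $\lambda=\lambda_{\kappa,k}(E)$. We first show that, with finitely many exceptional pairs,
\begin{equation}\label{quarter}
|\lambda|\ge|\kappa-aE|+\tfrac14.
\end{equation}
For bounded $|\kappa|$ this follows from \eqref{lip}. By \eqref{angsym} it remains to treat large negative $\kappa$. Apply Lemma \ref{mult} to the angular eigenfunction, with $\omega=\frac\pi2+\frac t2\sgn\lambda$ and $t=\theta-\frac\pi2$. Since $\cos(t/2)/\cos t\ge1+ct^2$ for an absolute $c>0$,
\[
p_3\cos\omega+p_1\sin\omega\ge|\kappa|(1+ct^2)+aE-Cat^2\ge|\kappa-aE|
\]
for large $|\kappa|$. As $|p_0-\omega'/2|=|\lambda|-\frac14$, we obtain \eqref{quarter}.

Next apply the lemma to $\Hr(\lambda)-E$ with $\omega=\arg(r+i\lambda)$, for which $|\omega'|\le1/|\lambda|$. Put $x=|r|/\varpi$, $y=a/\varpi$ and $L=|\lambda|/a$; we may assume $L>1$. Then $p_3\cos\omega+p_1\sin\omega=\mu:=\sqrt{x^2+L^2y^2}$. From $\mu^2=(x^2+Ly^2)^2+(L-1)^2x^2y^2$ and \eqref{quarter} we get
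\[
\mu\ge x^2+Ly^2+\frac{(L-1)^2}{2L}x^2y^2,\qquad|V-E|\le E_0x^2+\Bigl(L-\frac1{4a}\Bigr)y^2+\frac{|\gamma|}axy.
\]
Hence
\[
\Delta_\omega\ge\min\Bigl(1-E_0,\frac1{4a}\Bigr)-\frac{\gamma^2L}{2a^2(L-1)^2}-\frac1{2|\lambda|}.
\]
By \eqref{lip} the last two terms tend to zero as $|k|\to\infty$, uniformly in $\kappa$ and $E$.
\end{proof}

\section{Proof of Theorem \ref{T3} (Classification of the eigenvalues)}

\subsection{Existence and uniqueness of connectors}

Fix $(\kappa,k)$, let $|E|<1$, and put $\lambda=\lambda_{\kappa,k}(E)$. As $r\to\pm\infty$ the radial system tends, locally uniformly in the parameters, to a constant system with the two exponents $\pm\sqrt{1-E^2}$. By the stability of exponential dichotomies \cite{Co}, the solutions that are $L^2$ at either given end form a line, decay exponentially there, and depend continuously on the parameters. Their Pr\"ufer angles $\Omega^\pm(r;E)$ can be normalized by
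\[
\Omega^+(+\infty;E)=-\arccos E,\qquad\Omega^-(-\infty;E)=-\pi+\arccos E.
\]
A connector with winding number $N$ exists exactly when
\[
F(E):=\Omega^+(0;E)-\Omega^-(0;E)=2\pi N.
\]
By \eqref{lip} and $\varpi\ge a$, the right side of \eqref{pr} is nonincreasing in $E$, even though $\lambda$ depends on $E$. The limit of $\Omega^+$ increases strictly with $E$, and that of $\Omega^-$ decreases strictly. By comparison the same holds at every $r$. So $F$ is continuous and strictly increasing.

The map $\Omega(r)\mapsto-\pi-\Omega(-r)$ reverses the sign of $\gamma$ in \eqref{pr} and exchanges $\Omega^+$ with $\Omega^-$. It shows that $F$ is even in $\gamma$. Similarly, $\Omega(r)\mapsto\Omega(-r)$ and \eqref{angsym} show that $F$ changes sign under $(\kappa,k,E)\mapsto(-\kappa,-k,-E)$.

Take $\gamma<0$ and $0\le E<1$. For $r>0$ the right side of \eqref{pr} is at most $2\mu+2V-2E$, where $\mu=\sqrt{r^2+\lambda^2}/\varpi=1+O(r^{-2})$ uniformly in $E$. So for $R\ge1$,
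\[
\Omega^+(0;E)\ge\Omega^+(R;0)-2\int_0^R(\mu+V-E)\,dr\ge2|\gamma|\log R-2(1-E)R-C,
\]
with $C$ independent of $R$ and $E$. Choose $R=1/(1-E)$ and use $\Omega^-(0;E)\le\Omega^-(0;0)$. This gives $F(E)\to\infty$ as $E\to1$. By symmetry $F(E)\to-\infty$ as $E\to-1$.

Thus $E_{\kappa,k,N}=F^{-1}(2\pi N)$ exists and is unique, and it has the stated monotonicity, limits, continuity and symmetries. By Lemma \ref{gap}, only finitely many of these numbers lie in $[-E_0,E_0]$.

\subsection{The operator $\Hs$}

Since $\fH_\kappa$ is essentially self-adjoint on $C^\infty_c(X;\C^4)$, the domain of $\Hs_\kappa$ consists of those $\hat\Psi$ in the domain of $\fH_\kappa$ for which $\hat M^{-1}\fH_\kappa\hat\Psi\in\sH$. In particular $\Hs_\kappa$ is symmetric.

Let $E\in(-1,1)$ differ from all $E_{\kappa,k,N}$. The two decaying radial solutions are then independent, so by the dichotomies each summand in \eqref{sum} has a bounded inverse. By Lemma \ref{gap} the bound is uniform in $(\kappa,k)$. Since $0<\hat M\le2$, the operator $(\fH_\kappa-E\hat M)^{-1}\hat M$ is bounded on $\sH$, uniformly in $\kappa$, and it inverts $\Hs_\kappa-E$. So $\Hs$ is self-adjoint and $E$ is in its resolvent set.

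For any $E\in(-1,1)$ we have $\ker(\Hs_\kappa-E)=\ker(\fH_\kappa-E\hat M)$. By \eqref{sum}, its dimension is the number of pairs $(k,N)$ with $E_{\kappa,k,N}=E$. Theorem \ref{T2} excludes further eigenvalues. \qed

\section{Proof of Theorem \ref{T4} (The Sommerfeld limit)}

By the symmetries we may take $k<0$ and $\gamma=-g$ with $0<g\le1$. Let $\vartheta=\arcsin(g/|k|)$, and let $\cE_N$, $N\in\Z$, be the claimed limit. Fix $N$ and $E\in(\cE_{N-1},\cE_N)$. It suffices to prove that
\begin{equation}\label{goal}
2\pi(N-1)<F(E)<2\pi N\qquad\text{for all small }a,
\end{equation}
because this means $E_{\kappa,k,N-1}<E<E_{\kappa,k,N}$.

\subsection{The two Coulomb problems}

At $a=0$, equation \eqref{pr} on $r>0$ belongs to the attractive radial Dirac--Coulomb system with parameters $(k,E)$. On $r<0$ it becomes the one with parameters $(-k,-E)$ after $r\mapsto-r$. On each half-line there is one \emph{regular} solution, of order $|r|^\nu$ at the origin. Its angle $\Omega_{\rm reg}^\pm$ equals $-\vartheta+O(r)$ for $r>0$ and $\pi-\vartheta+O(|r|)$ for $r<0$. By Frobenius' method, the angles of all other solutions tend, modulo $2\pi$, to $\vartheta-\pi$ as $r\downarrow0$ and to $\vartheta$ as $r\uparrow0$. If $\nu=0$, these other solutions contain a logarithm, and their angles equal the limiting value minus
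\begin{equation}\label{log}
2\arccot\bigl(2\log(1/|r|)+O(1)\bigr).
\end{equation}

We use the classical solution of the Dirac--Coulomb problem \cite[Section 7.4]{Th}. In the gap, the regular solution on $r>0$ decays at infinity exactly at the energies $\cE_j$ with $j\ge0$, and the one on $r<0$ exactly at $\cE_j$ with $j\le-1$. That computation uses Kummer functions with lower parameter $2\nu+1$, and it is valid for $\nu=0$ too.

Let $\Omega_0^\pm$ be the angles of the decaying solutions at $a=0$, normalized as in Section 6. By the identity $(R^2\partial_E\Omega)'=-2R^2$, the difference $\Omega_0^+-\Omega^+_{\rm reg}$ increases strictly with the energy, and $\Omega_0^--\Omega_{\rm reg}^-$ decreases strictly. They lie in $2\pi\Z$ exactly at the energies just listed. At the energy $\cE_0=\cos\vartheta$ both regular angles are constant in $r$. Their values at infinity show that the first difference is then $0$ and the second lies in $(-2\pi,0)$.

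At our energy $E$ the two differences therefore lie in $(2\pi(j_\pm-1),2\pi j_\pm)$, where $j_\pm=\max(\pm N,0)$. Hence, using \eqref{log} if $\nu=0$,
\begin{equation}\label{outer}
\Omega_0^+(0+)=\vartheta-\pi+2\pi j_+,\qquad\Omega_0^-(0-)=\vartheta+2\pi j_-.
\end{equation}
For each fixed $\delta>0$, continuous dependence gives $\Omega^\pm(\pm\delta;E)\to\Omega_0^\pm(\pm\delta)$ as $a\to0$.

\subsection{Barriers through the ring}

Let $r=a\sinh s=a\tan\xi$, and let a dot denote $d/ds$, so that $\dot\xi=\cos\xi$. By \eqref{lip}, equation \eqref{pr} reads $\dot\Omega=G(s,\Omega)$ with
\[
\bigl|G(s,\Omega)-(-2|k|\sin\Omega-2g\sin\xi+2\kappa\cos\xi)\bigr|\le6\varpi.
\]
For small $\delta$, and then for all sufficiently small $a\le\delta$, we construct functions $\omega_\pm$ on $|r|\le\delta$ such that
\begin{gather}
\pm\bigl(\dot\omega_\pm-G(s,\omega_\pm)\bigr)>0,\label{b1}\\
\omega_-<\Omega^--2\pi j_-<\omega_+\quad\text{at }r=-\delta,\label{b2}\\
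\Omega^+-2\pi j_+<\omega_-,\qquad\omega_+<\Omega^+-2\pi j_++2\pi\quad\text{at }r=\delta.\label{b3}
\end{gather}
By \eqref{b1}, the inequalities \eqref{b2} persist up to $r=\delta$. With \eqref{b3} they give $\Omega^+-\Omega^-\in(2\pi(N-1),2\pi N)$ there. The difference of two solutions cannot cross $2\pi\Z$, so \eqref{goal} follows.

\emph{The case $\nu>0$.} Here $\nu>|k|-1\ge|\kappa|-\frac12$. Take
\[
\omega_\pm=\vartheta\pm(\tfrac\pi2+c\,\xi),\qquad0<c<1.
\]
Then $-2|k|\sin\omega_\pm=\mp2\nu\cos c\xi+2g\sin c\xi$. Also $\cos\xi\le\cos c\xi$ and $|\sin\xi-\sin c\xi|\le\frac\pi2(1-c)\cos c\xi$. So the left side of \eqref{b1} is at least
\[
\bigl(2\nu-2|\kappa|+c-\pi(1-c)\bigr)\cos c\xi-6\varpi.
\]
Fix $c$ so close to $1$ that the bracket is positive. As $\cos c\xi\ge\cos\frac{c\pi}2$ and $\varpi\le2\delta$, we get \eqref{b1} for small $\delta$. When $a\to0$, the values of $\omega_\pm$ tend to $\vartheta\pm\frac\pi2(1-c)$ at $r=-\delta$ and to $\vartheta\pm\frac\pi2(1+c)$ at $r=\delta$. So \eqref{outer} gives \eqref{b2} and \eqref{b3}.

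\emph{The case $\nu=0$.} Here $g=|k|=1$, $|\kappa|=\frac12$ and $\vartheta=\frac\pi2$. Take
\[
\omega_\pm=\tfrac\pi2\pm(\tfrac\pi2+\xi)-2\arccot u_\pm,\qquad u_\pm=2\log\frac1\varpi\mp\Bigl(B\xi-\int_0^s\sqrt\varpi\,ds\Bigr).
\]
The integral is at most $4\sqrt\delta$ in modulus. Fix $B\ge1$ larger than the $O(1)$ terms that \eqref{log} gives for $\Omega_0^\pm$. Then \eqref{b2} and \eqref{b3} follow from \eqref{log} and \eqref{outer}. Direct substitution shows that the left side of \eqref{b1} is at least
\[
(1\mp2\kappa)\cos\xi+\frac{(4u_\pm-2B)\cos\xi+2\sqrt\varpi}{1+u_\pm^2}-6\varpi.
\]
This is positive for small $\delta$, because $u_\pm=2\log(1/\varpi)+O(B)$. \qed

\section{Proof of Theorem \ref{T5} (The signs of the eigenvalues)}

By the symmetries we may take $\kappa<0$ and $\gamma=-g$ with $0<g\le1$. Put $\lambda=\lambda_{\kappa,k}(0)$ and $\tau=r/a=\tan\xi$. By Theorem \ref{T4}, any given level has the asserted sign when $g=\frac12$ and $a$ is small. By continuity, the rule holds for a pair $(\kappa,k)$ if $\ker\Hr(\lambda)=0$ for all $a>0$ and $0<g\le1$.

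\subsection{Angular bounds and the case $|\kappa|\ge\frac32$}

We have
\begin{equation}\label{ang}
|\lambda|\ge|\kappa|,\qquad-\lambda\ge|\kappa|+\tfrac12\ \text{ if }k<0,\qquad\lambda^2\ge(|\kappa|+\tfrac12)^2-a.
\end{equation}
The first bound is Lemma \ref{mult} for $\lambda-\Ta$ with $\omega=\frac\pi2$. By continuity in $a$ it implies $\sgn\lambda=\sgn k$. The choice $\omega=\pi-\theta$ gives $|\lambda+\frac12|\ge|\kappa|$, and hence the second bound. For the third, expand $\|\Ta S\|^2$ and note that the anticommutator of $\Ta|_{a=0}$ with $a\cos\theta\,\sigma_3$ is $a\sin\theta\,\sigma_1$.

Let $\kappa\le-\frac32$ and apply Lemma \ref{mult} to $\Hr(\lambda)$. If $k<0$ or $a\le\frac12$, then $\lambda^2>\kappa^2+1$, and $\omega=\frac\pi2\sgn\lambda$ gives $\varpi\Delta_\omega\ge|\lambda|-\sqrt{\kappa^2+g^2}>0$. If $k>0$ and $a>\frac12$, then $\omega=\frac\pi2-\xi$ gives
\[
\varpi^2\Delta_\omega=r^2+a\lambda-|\gamma r+a(\kappa+\tfrac12)|\ge r^2-|r|+\tfrac a2>0.
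\]
In both cases the kernel is trivial.

\subsection{A reflection symmetry for $\kappa=-\frac12$}

Let $p=a-\lambda$, and let a dot now denote $d/d\xi=(1+\tau^2)\,d/d\tau$. By \eqref{rot} with $\omega=-\xi$, the equation $\Hr(\lambda)f=0$ becomes
\begin{equation}\label{xy}
\dot x=-(\lambda+a\tau^2)x+(p+g)\tau y,\qquad\dot y=(\lambda+a\tau^2)y+(p-g)\tau x.
\end{equation}
This system is invariant under\footnote{A zero-energy intertwiner for the Dirac--Coulomb operator with anomalous magnetic moment appears in \cite{HZ}.}
\begin{equation}\label{refl}
(x,y)(\tau)\longmapsto\bigl((p+g)y(-\tau),\,(p-g)x(-\tau)\bigr).
\end{equation}

Let $k>0$, and suppose that $(x,y)$ is a nonzero real $L^2$ solution. Its image under \eqref{refl} is a multiple of it, so $(p-g)x(0)^2=(p+g)y(0)^2$. In particular $(p-g)(p+g)\ge0$. Now integrate
\[
\frac d{d\xi}\bigl[(p-g)x^2-(p+g)y^2\bigr]=-2(\lambda+a\tau^2)\bigl[(p-g)x^2+(p+g)y^2\bigr]
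\]
over $0<\xi<\frac\pi2$. Since $\lambda>0$ and $g\ne0$, one of $x,y$ vanishes identically. By \eqref{xy} the other is monotone on $\R$, so it is not in $L^2$. This contradiction settles $k>0$.

\subsection{The case $\kappa=-\frac12$, $k<0$}

By \eqref{ang}, $|\lambda|\ge1$ and $p>g$. Put $n=\sqrt{p^2-g^2}$ and $\sigma=\sqrt{(p-g)/(p+g)}$, so that
\begin{equation}\label{n}
n^2\ge a^2+2a+1-g^2.
\end{equation}
Let $(x,y)$ be the real solution decaying at $+\infty$. By \eqref{xy}, the product $xy$ increases strictly for $\tau>0$, so $xy<0$ on $[0,\infty)$. Thus $Y=-\sigma x/y$ is positive and finite there, and
\begin{equation}\label{ric}
\dot Y=2(|\lambda|-a\tau^2)Y+n\tau(Y^2-1).
\end{equation}
The solution decaying at $-\infty$ is given by \eqref{refl}. The angles $\Omega^\pm+\xi$ of these two solutions tend to $0$ and $-\pi$ at their respective ends. Since $xy<0$, they stay in $(-\pi,0)$ on their half-lines. Therefore
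\[
F(0)=2\arctan(\sigma Y(0))-2\arctan(\sigma/Y(0))\in(-\pi,\pi).
\]
So all levels with $N\ne0$ obey the rule, and $E_{-1/2,k,0}$ has the sign of $1-Y(0)$.

If $k\le-2$, then $p\ge2$ by \eqref{lip}, and $n\ge\sqrt3$. If $g\le0.9999$ or $a\ge10^{-4}$, then $n>0.014$ by \eqref{n}. The positive assertions of the theorem thus follow from the next lemma.

\begin{lem}
If $n\ge0.014$, then $Y(0)<1$.
\end{lem}

\begin{proof}
Suppose that $Y(0)\ge1$.

First let $n\ge0.07$. By \eqref{n}, $n-a\ge n+1-\sqrt{1+n^2}>\frac1{16}$. On inserting $1+2\tau$ for $Y$ in \eqref{ric}, the right side exceeds the left by at least
\[
\tau\bigl[4+(4n-2a-2)\tau+4(n-a)\tau^2\bigr]\ge\tau(2-\tau/2)^2\ge0.
\]
So $Y\ge1+2\tau$, and then $\dot Y\ge\frac12(n-a)\tau Y^2$ for large $\tau$. As $\int^{\pi/2}\tau\,d\xi=\infty$, the function $Y$ blows up at a finite $\tau$, which is impossible.

Now let $0.014\le n\le0.07$. Since $2a\le n^2$, the function $K=e^{-2\xi}Y$ satisfies
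\[
\dot K\ge n\tau\bigl(e^{2\xi}K^2-e^{-2\xi}-n\tau K\bigr).
\]
We use the bounds $2\sinh2\xi\ge4\xi\ge0.4\tau$ for $\tau\le15$, $\ 2\sinh2\xi>12$ for $\tau\ge3$, and $2\sinh2\xi>20$ for $\tau\ge15$. They give $2\sinh2\xi\ge n\tau$ on $[0,20/n]$. By comparison $K\ge1$ on that interval, and hence $\dot K/K^2\ge n\tau(2\sinh2\xi-n\tau)$. Integrating,
\[
1>n\int_0^{20/n}\frac{\tau(2\sinh2\xi-n\tau)}{1+\tau^2}\,d\tau\ge n\Bigl(6\log22.6+20\log\frac{20}{n\sqrt{226}}-20\Bigr)>20\,n\log\frac1n.
\]
The last expression increases on $[0.014,0.07]$ and exceeds $1.19$ at $0.014$, a contradiction.
\end{proof}

Finally let $k=-1$ and $g=1$. Then $p\le1+2a$, so $n=O(\sqrt a)$ as $a\to0$. By \eqref{ric},
\[
\frac d{d\tau}\Bigl(\frac{e^{2p\xi-2a\tau}}Y\Bigr)\ge-\frac{n\tau}{1+\tau^2}\,e^{2p\xi-2a\tau}.
\]
Also $1/Y\to0$ at infinity, because $\Omega^++\xi\to0$. Hence
\[
\frac1{Y(0)}\le ne^{\pi p}\int_0^\infty\frac{\tau e^{-2a\tau}}{1+\tau^2}\,d\tau=O\Bigl(\sqrt a\,\log\frac1a\Bigr).
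\]
For small $a$ this gives $Y(0)>1$, that is, $E_{-1/2,-1,0}<0$. By continuity the same holds for $g$ near $1$. \qed

\section{Summary and Outlook}

A charged ring binds the Dirac electron in infinitely many states, whatever its radius and current and whichever axisymmetric boundary condition is imposed on it. For z$G$KN with the boundary condition that underlies separation of variables, there is exactly one state for each triple $(\kappa,k,N)$. For $0<|eQ|\le1$ these states have the hydrogenic limits anticipated in \cite{KLT2}. Two questions are not settled here.

\begin{itemize}
\item \textbf{Problem 1}: Determine the signs of the levels $E_{\kappa,k,N}$ for $|eQ|>1$, and their behavior as $a\to0$. Oscillations in this range were observed numerically in \cite{KLT}.
\item \textbf{Problem 2}: For $Q\ne I\pi a$, Theorem \ref{T2} controls accumulation of eigenvalues only within each sector. Find a natural extension that continues $\Hs$, and decide whether its full spectrum in the gap is discrete.
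\end{itemize}

\end{document}
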